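# Quantum Gibbs sampling without inverse queries: equilibrium and speed

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the Gibbs state

$$\rho=\frac{e^{-\beta H}}{\operatorname{Tr}e^{-\beta H}}$$

of a black-box Hamiltonian can be prepared from uncontrolled applications of the single unitary $e^{-i\delta H}$, with no access to its inverse. Up to polylogarithmic factors, the total evolution time is $\beta\,t_{\rm mix}$. Here $t_{\rm mix}$ is the $\chi^2$ mixing time of the detailed-balanced Lindbladian of Chen, Kastoryano and Gilyén, whose implementation uses controlled evolution in both directions of time.

The algorithm couples the system to a small probe until a measurement of the probe says to stop. This stopping rule makes the bias exponentially small without a weak-coupling limit. Randomizing the coupling strength then lets the process inherit the mixing time of the Lindbladian, which it does not simulate. No locality or commutativity is assumed.

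## 1 Introduction

Many quantum dynamics can be run in one direction only. An analog simulator evolves under the Hamiltonian with which it was built, a sample of material under its own, and a black-box unitary comes without its inverse. The restriction can be costly. Without inverses, amplitude amplification loses its quadratic advantage (Tang and Wright, 2025a), and some learning tasks become exponentially harder (Cotler, Schuster and Mohseni, 2023).

We study its cost for Gibbs sampling. Chen, Kastoryano and Gilyén (2023) constructed a quantum analogue of the Metropolis algorithm. It is a Lindbladian that fixes $\rho$ exactly, and one unit of its time can be simulated with Hamiltonian evolution time about $\beta$. The simulation uses both $e^{-iHs}$ and $e^{iHs}$, under quantum control. In the published forward-only samplers for general Hamiltonians that we know of, the cost is instead polynomial in the inverse error $1/\varepsilon$. This leaves two questions:

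(i) Can forward evolution drive a system while disturbing its Gibbs state by an exponentially small amount?

(ii) Can such a process reach equilibrium as fast as the Lindbladian that uses time reversal?

We answer both in the affirmative, with speed measured by the $\chi^2$ mixing time. Our access to $H$ consists of calls to $W=e^{-i\delta H}$, for a step $\delta$ that does not shrink with $\varepsilon$. In dimension $d$, Theorem 8 prepares $\rho$ within trace distance $\varepsilon$ with

$$O\!\left(\frac{\beta}{\delta}\;t\,\ln^{10}\frac{\beta\,t\ln d}{\delta\,\varepsilon}\right)\tag{1}$$

calls, for any given $t\ge\max\{1,t_{\rm mix}\}$.

Section 2 introduces the benchmark and a seminorm that measures the contraction contributed by each Kraus operator of a channel. Section 3 treats the first question by constructing a collision of random duration (Proposition 6). Section 4 treats the second by comparing this collision with the Lindbladian (Proposition 7). Section 5 combines the two. Proofs are in the appendices.

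**System–bath algorithms** The closest earlier work couples the system to a bath qubit, evolves forward and resets the bath (Hahn, Parameswaran and Placke, 2025; Lloyd and Abanin, 2025; Ding, Zhan, Preskill and Lin, 2025; Ong et al., 2026). For such schemes, the proved dependence of the evolution time on the error went from $\varepsilon^{-4}$ (Slezak et al., 2026) and $\varepsilon^{-2}$ (Wang and Ding, 2025) to $\varepsilon^{-1}$ (Chen, Ding and Zhang, 2026). Ding, Li and Zhang (2026) treat spin chains with linearly many bath qubits.

Chen, Ding and Zhang pose efficient high-accuracy preparation as an open question. In their analysis, a coupling $\alpha$ gives a bias of order $\alpha^2$ and a mixing time of order $1/(\lambda\alpha^2)$, where $\lambda$ is a Lindbladian gap. Converting evolution time into calls to $W$ adds a further polynomial loss: Ding et al. (2025) use second-order product formulas because higher orders require backward steps. Bound (1) has neither loss. In exchange, our bath has logarithmically many qubits and is measured during the collision.

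**Related literature** Quantum Metropolis sampling goes back to Temme et al. (2011), and the Lindbladian framework used here to Chen, Kastoryano, Brandão and Gilyén (2023). Tang and Wright (2025b) show how to remove quantum control from a broad class of query algorithms, so the main difficulty lies with the inverse.

Thermalization by scattering is studied by Jacob, Esposito, Parrondo and Barra (2021) and by Tabanera-Bravo et al. (2023), whose residual coherences are of the order of the collision rate. Our probe is a finite clock of the kind used by Peres (1980) and Woods, Silva and Oppenheim (2019).

Several of our tools are known.

- Lemma 3 is a version of the formula for the Dirichlet form in Rouzé, Stilck França and Alhambra (2024) and Chen and Rouzé (2025).
- Gaussian filters of different widths are also compared by Slezak et al. (2026).
- The telescoping sum in Appendix B is familiar from monitored recurrence (Grünbaum, Velázquez, Werner and Werner, 2013).
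- Gaussian smoothing is the standard source of analytic operators (Bratteli and Robinson, 1987), and Lemma 5 is a smoothness estimate in the sense of Kato (1966).
- Transferring $\chi^2$ mixing times through Dirichlet forms, at a doubly logarithmic loss, follows the classical theory of Goel, Montenegro and Tetali (2006) and Kozma (2007).

We prove the versions that we need.

## 2 Gibbs samplers and mixing

### 2.1 Preamble: Forward algorithms

Let $H$ be a Hermitian operator on $\mathbb C^d$, with $d\ge2$. The step $\delta>0$ is known and satisfies

$$\delta\max\{\|H\|,1/\beta\}\le 1/100 .\tag{2}$$

**Definition 1** *A* forward algorithm *is a quantum circuit, with intermediate measurements and classical feedback, that depends on $H$ only through applications of $W=e^{-i\delta H}$ to the system. Each application is a* query.

Neither $W^{-1}$ nor controlled-$W$ is allowed. Except in Section 5, we rescale $H$ and $\delta$ so that $\beta=1$. We set $\Lambda=1/(100\delta)$, so $\Lambda\ge\max\{\|H\|,1\}$.

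The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. For an operator $X$ on the system, write

$$X(s)=e^{iHs}Xe^{-iHs}=\sum_\nu e^{i\nu s}X_\nu,\qquad \tilde X=\rho^{-1/2}X\rho^{1/2}=\sum_\nu e^{\nu/2}X_\nu ,$$

where $\nu$ ranges over the differences of eigenvalues of $H$. For a superoperator $\Psi$, write

$$\hat\Psi x=\rho^{-1/4}\,\Psi(\rho^{1/4}x\rho^{1/4})\,\rho^{-1/4}.$$

### 2.2 The benchmark

Fix finitely many Hermitian *jump operators* $A_a$ with $\|A_a\|\le1$, and a probability distribution $\mu$ on their indices. The usual example is a uniformly random single-qubit Pauli operator. Put

$$L_a(\omega)=(2\pi)^{-1/4}\sum_\nu e^{-(\nu-\omega)^2/4}(A_a)_\nu .$$

Let $\gamma$ be either the Metropolis weight $e^{-\max\{\omega+1/2,0\}}$ or the Gaussian weight $e^{-(\omega+1)^2/2}$. Both are at most $\min\{1,e^{-\omega}\}$.

Chen, Kastoryano and Gilyén (2023, Theorem I.1) prove that there is a Hermitian $H_c$ for which the Lindbladian

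$$\mathcal L\xi=-i[H_c,\xi]+\mathbb E_a\int\gamma(\omega)\Big(L_a(\omega)\xi L_a(\omega)^\dagger-\tfrac12\{L_a(\omega)^\dagger L_a(\omega),\xi\}\Big)d\omega\tag{3}$$

satisfies $\mathcal L\rho=0$ and has $\hat{\mathcal L}$ self-adjoint in the Hilbert–Schmidt inner product. Its *Dirichlet form* is $\mathcal E(x)=-\operatorname{Tr}(x\,\hat{\mathcal L}x)$, for Hermitian $x$. Its *gap* $\lambda$ is the minimum of $\mathcal E(x)$ over Hermitian $x$ orthogonal to $\rho^{1/2}$ with $\|x\|_2=1$.

For a state $\xi$, set

$$x_\xi=\rho^{-1/4}(\xi-\rho)\rho^{-1/4},\qquad\chi(\xi)=\|x_\xi\|_2 .$$

The square of $\chi$ is a quantum $\chi^2$ divergence (Temme et al., 2010). Hölder's inequality gives $\|\xi-\rho\|_1\le\chi(\xi)$.

**Definition 2** *The* mixing time *$t_{\rm mix}$ is the least $t$ such that $\chi(e^{t\mathcal L}\xi)\le1/e$ for all states $\xi$.*

Since $\chi(\xi)\le\|\rho^{-1}\|^{1/2}\le e^{\|H\|}\sqrt d$, we have

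$$t_{\rm mix}\le\lambda^{-1}\big(1+\|H\|+\tfrac12\ln d\big).\tag{4}$$

The mixing time can be smaller than this bound. To take advantage of that, we express it through the Dirichlet form.

**Lemma 1** *For every state $\xi$, with $\ln_+=\max\{\ln,0\}$,*

$$\mathcal E(x_\xi)\ge \chi(\xi)^2\,\big(1+\ln_+\chi(\xi)\big)/t_{\rm mix}.$$

### 2.3 Defects

Let $w(s)=2/\cosh(2\pi s)$, a probability density on $\mathbb R$.

**Definition 3** *Given Hermitian $x$ and $y$, the* defect *of a pair of operators $(X,X')$ is*

$$\Delta_{x,y}(X,X')=\left(\int w(s)\,\|X(s)x-yX'(s)\|_2^2\,ds\right)^{1/2}.$$

*We write $q_x(X)=\Delta_{x,x}(X,\tilde X)^2$.*

The defect is a seminorm in the pair, induced by a positive semidefinite inner product. It satisfies

$$\Delta_{x,y}(X,X')\le\|X\|\,\|x\|_2+\|X'\|\,\|y\|_2 .\tag{5}$$

It bounds from below the contraction of any map that nearly preserves both the trace and $\rho$. Detailed balance is not required.

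**Lemma 2** *Let $\Psi\xi=\sum_jY_j\xi Y_j^\dagger$, where $\sum_jY_j^\dagger Y_j\le1+\eta$, $\sum_j\tilde Y_j\tilde Y_j^\dagger\le1+\eta$ and $0\le\eta\le1/2$. For Hermitian $x$ and $y=\hat\Psi x$,*

$$\sum_j\Delta_{x,y}(Y_j,\tilde Y_j)^2\le(1+4\eta)\|x\|_2^2-\|y\|_2^2 .$$

The same seminorm describes the benchmark.

**Lemma 3** *For Hermitian $x$, $\ \mathcal E(x)=\frac12\,\mathbb E_a\int\gamma(\omega)\,q_x(L_a(\omega))\,d\omega$.*

To compare a channel with $\mathcal L$, it is therefore enough to obtain the identity and the filtered jump operators as linear combinations of its Kraus operators, with moderate coefficients.

## 3 Equilibrium: the stopped collision

### 3.1 Intuition

Picture a probe that travels around a circle and interacts with the system near one point. The coupled pair has a stationary thermal operator. Far from the point of contact, this operator is essentially $\rho\otimes\sigma$, where $\sigma$ is the thermal operator of the free probe.

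Now measure the probe on the far side of the circle, and remove it whenever the measurement says to stop. From the stationary operator this removes $\rho\otimes F$, for some probe operator $F$. If $F$ is positive, we can restore stationarity by injecting new probes in the state proportional to $F$. What enters then equals what leaves. Thus a collision that starts with the system in $\rho$ should end with the system in $\rho$, although nothing was undone along the way. The rest of this section makes the argument precise.

### 3.2 The probe

The construction has one parameter, an integer $M\ge2$. Put $T=M\delta$ and $\ell=\lceil T\rceil$. We call $M$ *admissible* if $T\ge C_0\ln M$, for a sufficiently large universal constant $C_0$. We assume this from now on.

The probe has one level $|k\rangle$ for each energy $E_k=2\pi k/T$ in $[0,9\Lambda]$, with $k$ an integer. There are at most $M$ levels. Set $K=\sum_kE_k|k\rangle\langle k|$ and $\sigma=e^{-K}$.

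We identify $|k\rangle$ with the function $T^{-1/2}e^{iE_k\tau}$ on the circle $\mathbb R/T\mathbb Z$. Then $e^{-iKs}$ translates functions by $s$. Let $\Pi$ be the projection of $L^2(\mathbb R/T\mathbb Z)$ onto the probe space.

**Contact** Let $p$ be the convolution of the indicator of $[1,9\Lambda-1]$ with the centered Gaussian density of variance $1/T$. The probe couples through the vector

$$b=T^{-1/2}\sum_kp(E_k)|k\rangle ,$$

which is concentrated near $\tau=0$.

**Stopping** Define the logistic window

$$\vartheta(\tau)=\frac1{1+\exp\!\big(-\frac T4\cos\frac{2\pi\tau}T\big)} .$$

Let $N=\Pi\vartheta\Pi$, where $\vartheta$ acts by multiplication, and let $S=(1-N^2)^{1/2}$. These are the Kraus operators of a measurement with outcomes *continue* and *stop*.

**Injection** Set $F=\sigma-N\sigma N$ and $Z=\operatorname{Tr}F$. The next lemma shows that $F/Z$ is a state.

**Lemma 4** *The operator $N'=\sigma^{-1/2}N\sigma^{1/2}$ has norm at most one. Moreover, $F\ge0$ and $1/4\le Z\le T$.*

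### 3.3 Collision procedure

For a jump operator $A$ and a real coupling $g$, one step of the joint evolution is

$$U_g=\exp\!\big(-i\delta g\,A\otimes|b\rangle\langle b|\big)\,\big(W\otimes e^{-i\delta K}\big).$$

It uses one query. Let $h=1/(100\ell^2)$.

---

**Stopped Collision**

**Input:** *A state of the system.*

**Start:** *Draw $a$ from $\mu$ and set $A=A_a$. Draw $g$ uniformly from $\{jh: j=-\ell,\dots,\ell\}$. Prepare the probe in the state $F/Z$.*

**Repeat:**

- *draw $m$ uniformly from $\{1,\dots,M\}$,*
- *apply $U_g^m$,*
- *measure the probe with Kraus operators $N$ and $S$,*

**until** *the outcome is "stop" or $\ell$ rounds have been completed.*

**Output:** *Discard the probe and return the system.*

---

Denote the resulting channel by $\Phi$. It uses at most $\ell M$ queries. The next lemma controls the dependence on $g$ and shows that the cap on the number of rounds is rarely reached.

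**Lemma 5** *For $1\le m\le M$,*

$$U_0^{-m}U_g^m=1+\sum_{n\ge1}g^nI_{m,n},\qquad\|I_{m,n}\|\le\ell^{\,n-1}.$$

*Each round ends with "stop" with probability at least $1/3$, whatever the joint state at its start.*

### 3.4 Stationarity

From here on, $\eta=e^{-c_0T}$ for a sufficiently small universal constant $c_0>0$.

**Proposition 6** *There is a completely positive map $\Psi$ such that*

1. *$\|\Phi\xi-\Psi\xi\|_1\le\eta$ for every state $\xi$;*
2. *$\Psi\rho\le(1+\eta)\rho$.*

*In particular, $\|\Phi\rho-\rho\|_1\le4\eta$.*

This answers question (i). Point 2 is an operator inequality, so it controls even the states of exponentially small Gibbs weight. This is what allows us to start far from equilibrium while keeping $T$ logarithmic.

## 4 Speed: comparison with the Lindbladian

To first order in $g$, the Kraus operators of a collision contain filtered jump operators. Treating the higher orders as errors would force $g$ to shrink polynomially with the gap.

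The random coupling avoids this. The Kraus operators of $\Phi$ include those of every coupling on the grid. By Lemma 5, a finite-difference formula recovers the first-order term from them with exponentially small error. Since the defect is a seminorm, it passes through this linear combination.

**Proposition 7** *The map $\Psi$ of Proposition 6 can be chosen so that, for every Hermitian $x$,*

$$\|\hat\Psi x\|_2^2\le(1+\eta)\|x\|_2^2-\frac{c_1}{T^7}\,\mathcal E\big(x(-T/2)\big),\tag{6}$$

*where $c_1\in(0,1]$ is universal.*

The time shift in (6) is harmless, because evolution under $H$ maps states to states and preserves $\chi$.

## 5 Equilibrium and speed

We now restore $\beta$. The benchmark is the Lindbladian (3) of the Hamiltonian $\beta H$.

**Theorem 8** *Let $\beta,\delta>0$, $t\ge1$ and $0<\varepsilon<1$, and fix jump operators as in Section 2.2. Put*

$$\Theta=\ln\frac{\beta\,t\ln d}{\delta\,\varepsilon}.$$

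*There is a forward algorithm with the following properties.*

1. *For every $H$ that satisfies (2) and has $t_{\rm mix}\le t$, and for every initial state, the output $\xi$ satisfies $\|\xi-\rho\|_1\le\varepsilon$.*
2. *Every run makes $O\big((\beta/\delta)\,t\,\Theta^{10}\big)$ queries. The total evolution time is therefore $O(\beta\,t\,\Theta^{10})$.*
3. *It uses $\operatorname{poly}(\Theta)$ resettable ancilla qubits. Per query, it uses one controlled rotation $e^{-i\theta A_a}$ and $\operatorname{poly}(\Theta)$ other one- and two-qubit gates.*

The algorithm repeats the stopped collision. By (4), every lower bound on the gap of the Lindbladian is now a guarantee for forward algorithms.

**Corollary 9** *Fix $\beta$. Consider $n$-qubit Hamiltonians with $\|H\|=O(n)$ for which (3), with uniformly random single-qubit Pauli jumps, has gap $\Omega(1/n)$. A forward algorithm prepares their Gibbs states within $\varepsilon$ in evolution time $n^2\operatorname{polylog}(n/\varepsilon)$.*

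The hypothesis holds for local Hamiltonians at high temperature (Rouzé, Stilck França and Alhambra, 2024) and for finite-range spin chains at every fixed temperature (Bergamaschi and Chen, 2025).

## 6 Concluding remarks

**Other notions of mixing.** With time reversal, the cost of simulating (3) is governed by its mixing time in trace distance. That time is at most $t_{\rm mix}$, and can be smaller by up to a factor of order $1+\beta\|H\|+\ln d$. Our comparison does not transfer bounds known only in trace distance. Nor does it reproduce coherent accelerations such as that of Leng, Jiang and Lin (2026).

**Calibration.** Proposition 6 holds for all Hermitian jump operators of norm at most one. Replacing the intended $A_a$ by unknown ones of this kind may change the speed, but leaves the stationarity bound intact.

**Smaller baths.** We have not optimized the power of $\Theta$. We also do not know whether (1) can be attained with a single bath qubit, or without measuring the bath.

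## A Proofs of the results of Section 2

**Proof of Lemma 1** Lemma 3, whose proof is independent of this one, gives $\mathcal E\ge0$. So we may assume that $t=t_{\rm mix}$ is finite and that $x=x_\xi\neq0$. Jensen's inequality for the spectral measure of $\hat{\mathcal L}$ gives

$$e^{-2}\ge\|e^{t\hat{\mathcal L}}x\|_2^2\ge\|x\|_2^2\exp\!\big(-2t\,\mathcal E(x)/\|x\|_2^2\big).$$

This proves the claim when $\chi(\xi)\ge1$.

Since $x$ is orthogonal to $\rho^{1/2}$, the other case follows from $\lambda t\ge1$. To prove this, take a nonzero traceless Hermitian $\zeta$ with $\mathcal L\zeta=-\lambda\zeta$. Scale it so that $\|\zeta\|_1=2$. It is then a difference of two states, so $2e^{-\lambda t}=\|e^{t\mathcal L}\zeta\|_1\le2/e$. ■

The next two proofs use one identity. Put $\hat X=\rho^{-1/4}X\rho^{1/4}$. For Hermitian $x$ and $y$,

$$\Delta_{x,y}(X,\tilde X)^2=\int w(s)\big(\|X(s)x\|_2^2+\|y\tilde X(s)\|_2^2\big)ds-2\operatorname{Tr}(y\hat Xx\hat X^\dagger).\tag{7}$$

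Indeed, the numbers $c_{\nu\nu'}=\operatorname{Tr}\big((X_{\nu'})^\dagger yX_\nu x\big)$ form a Hermitian matrix. The cross term subtracted when expanding the square is therefore

$$\sum_{\nu,\nu'}(e^{\nu/2}+e^{\nu'/2})\,e^{i(\nu-\nu')s}c_{\nu\nu'}.$$

Since $\int w(s)e^{ius}ds=1/\cosh(u/4)$, its integral against $w$ is $2\sum e^{(\nu+\nu')/4}c_{\nu\nu'}$. This proves (7).

**Proof of Lemma 2** Sum (7) over $X=Y_j$. As $\hat\Psi x=\sum_j\hat Y_jx\hat Y_j^\dagger=y$, we obtain

$$0\le\sum_j\Delta_{x,y}(Y_j,\tilde Y_j)^2\le(1+\eta)\big(\|x\|_2^2+\|y\|_2^2\big)-2\|y\|_2^2 .$$

Hence $\|y\|_2^2\le3\|x\|_2^2$. Substituting this in the term $\eta\|y\|_2^2$ gives the claim. ■

**Proof of Lemma 3** By (3) and (7), each side has the form

$$\operatorname{Tr}(x^2R)-\mathbb E_a\int\gamma(\omega)\operatorname{Tr}\big(x\hat L_a(\omega)x\hat L_a(\omega)^\dagger\big)d\omega$$

for some Hermitian $R$. Their difference is thus $\operatorname{Tr}(x^2R_0)$, with $R_0$ Hermitian.

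Both sides have zero gradient at $x=\rho^{1/2}$. On the left, $\hat{\mathcal L}$ is self-adjoint and annihilates $\rho^{1/2}$. The right side is nonnegative and vanishes there, because $X\rho^{1/2}=\rho^{1/2}\tilde X$. So $R_0\rho^{1/2}+\rho^{1/2}R_0=0$. Since $\rho$ is positive definite, $R_0=0$. ■

## B Proofs of the results of Section 3

Below, $C$ and $c$ are positive universal constants that may change from line to line. A quantity is *negligible*, written $\mathrm{negl}$, if it is bounded by $CM^Ce^{-cT}$. We write $X\approx Y$ if $\|X-Y\|$ is negligible.

Since $T$, $\Lambda$, $1/\delta$ and the number of probe levels are at most $M$, powers of them can be absorbed in negligible quantities. Only finitely many such estimates occur, and none depends on $d$. We fix $C_0$ and $c_0$ last, so that all of them are at most $\eta$ for admissible $M$.

**Proof of Lemma 4** For $|\operatorname{Im}\tau|\le1/2$, the exponent in the definition of $\vartheta$ has imaginary part at most $(T/4)\sinh(\pi/T)<\pi/2$ in modulus. Its exponential $u$ therefore has positive real part, and $|1+u|\ge\max\{1,|u|\}$. So $\vartheta$ is analytic on this strip, and there

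$$\begin{gathered}|\vartheta|\le1,\qquad|1-\vartheta|\le1,\\ |1-\vartheta|\le e^{-T/8}\ \text{ if }|\operatorname{Re}\tau|\le T/6,\qquad|\vartheta|\le e^{-T/8}\ \text{ if }|\operatorname{Re}\tau-T/2|\le T/6 .\end{gathered}\tag{8}$$

Comparing Fourier coefficients gives $N'=\Pi\,\vartheta(\cdot-i/2)\,\Pi$. Hence $\|N'\|\le1$ and

$$F=\sigma^{1/2}(1-N'N'^\dagger)\sigma^{1/2}\ge0 .$$

Finally, $Z\le\operatorname{Tr}\sigma\le1+T/(2\pi)\le T$, while (8) gives

$$Z\ge\langle0|F|0\rangle\ge1-\frac1T\int_0^T|\vartheta(\tau-i/2)|^2d\tau\ge\frac13-e^{-T/4}\ge\frac14 .\qquad■$$

**Proof of Lemma 5** Put $b_j=e^{iKj\delta}b$. With later times on the left,

$$U_0^{-m}U_g^m=\prod_{j=1}^m\exp\!\big(-i\delta g\,A(j\delta)\otimes|b_j\rangle\langle b_j|\big).\tag{9}$$

There are at most $M$ levels, so discrete Fourier orthogonality gives

$$\delta\sum_{j=1}^M|b_j\rangle\langle b_j|=p(K)^2\le1 .$$

The sequence $p(E_k)^2$, extended by zero, is unimodal with values in $[0,1]$. Its total variation is thus at most $2$. For $0<j<M$, summation by parts gives

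$$\delta|\langle b_j,b_0\rangle|\le\frac{2}{M|1-e^{2\pi ij/M}|}\le\frac1{2\min\{j,M-j\}} .$$

Also $\delta\|b\|^2\le1$. Therefore $\delta\sum_{j=0}^{M-1}|\langle b_j,b_0\rangle|\le2+\ln M\le\ell$.

For a joint unit vector $v$, put $\alpha_j=\sqrt\delta\,\|(1\otimes\langle b_j|)v\|$, so that $\sum_{j=1}^M\alpha_j^2\le1$. Define $\alpha'_j$ in the same way from a unit vector $v'$. Expanding (9) and using Young's convolution inequality,

$$|\langle v',I_{m,n}v\rangle|\le\sum_{m\ge j_n\ge\dots\ge j_1\ge1}\alpha'_{j_n}\Big(\prod_{r=1}^{n-1}\delta|\langle b_{j_{r+1}},b_{j_r}\rangle|\Big)\alpha_{j_1}\le\ell^{\,n-1}.$$

As $|g|\le1/(100\ell)$, it follows that $\|U_g^m-U_0^m\|\le1/50$. The average of $U_0^{-m}N^2U_0^m$ over $m$ is the diagonal part of $N^2$. Its entries are at most $T^{-1}\int_0^T\vartheta^2\le T^{-1}\int_0^T\vartheta=1/2$. The probability of "continue" is thus at most $(2^{-1/2}+1/50)^2<2/3$. ■

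To prove Proposition 6, put

$$J'=(1-N'N'^\dagger)^{1/2},\qquad J=\sigma^{1/2}J',\qquad Q=1-N,\qquad Q'=1-N' .$$

Then $F=JJ^\dagger$. Call a contraction $Y$ on the probe *remote* if $Y^\dagger e^{-iKs}b\approx0$ for all $|s|\le T/10$.

**Lemma 10** *The operators $Q$, $Q'$, $Q'^\dagger$, $J$, $J'$, $S$ and $\sigma^{1/2}S$ are remote.*

**Proof** They are contractions by (8) and $\sigma\le1$. Extending the sum that defines $b$ to all integers $k$ changes it negligibly. Poisson summation then gives

$$|b(\tau)|\le9\Lambda\sum_{j\in\mathbb Z}e^{-(\tau+jT)^2/(2T)}+\mathrm{negl}.$$

So, for $|s|\le T/10$, the function $v=e^{-iKs}b$ is negligible outside the arc $|\tau|\le T/6$. By (8), the vectors $Qv$, $Q'v$ and $Q'^\dagger v$ are negligible. The other claims follow from

$$\begin{aligned}\|J'v\|^2&=\|v\|^2-\|N'^\dagger v\|^2,&\|J^\dagger v\|^2&=\|\sigma^{1/2}v\|^2-\|\sigma^{1/2}Nv\|^2,\\ \|Sv\|^2&=\|v\|^2-\|Nv\|^2,&\|S\sigma^{1/2}v\|^2&=\|\sigma^{1/2}v\|^2-\|\sigma^{1/2}N'v\|^2.\qquad■\end{aligned}$$

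Fix $a$ and $g$, and write $U=U_g$ and $H_0=H+K$. Both $U$ and $U_0=e^{-i\delta H_0}$ are within $1/2$ of the identity. Let $G=(i/\delta)\operatorname{Log}U$, with the principal logarithm. For complex $z$, define

$$D(z)=\pi^{-1/2}\int_{\mathbb R}e^{-(s+z)^2}e^{-iGs}e^{iH_0s}\,ds,\qquad D=D(0).$$

A change of variables for real $z$, followed by analytic continuation, gives

$$e^{iGz}De^{-iH_0z}=D(z).\tag{10}$$

**Lemma 11** *If $Y$ is remote and $z\in\{0,\pm i/2\}$, then $\|D(z)\|\le2$ and $D(z)Y\approx Y$.*

**Proof** The kernel $\pi^{-1/2}e^{-(s+z)^2}$ has integral one and absolute integral at most $e^{1/4}$. Its mass outside $|s|\le T/20$ is negligible. By Duhamel's formula, it suffices to show that $(G-H_0)e^{iH_0s}Y\approx0$ for $|s|\le T/20$.

Put $R_n=\big((U-1)^n-(U_0-1)^n\big)e^{iH_0s}Y$. The logarithmic series bounds the norm in question by $\delta^{-1}\sum_{n\ge1}\|R_n\|$. We always have $\|R_n\|\le2^{1-n}$. Moreover,

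$$R_n=\sum_{r=0}^{n-1}(U-1)^{n-1-r}(U-U_0)(U_0-1)^re^{iH_0s}Y .$$

Since $Y$ is remote, there is a negligible $\eta_1$ such that $\|(U-U_0)U_0^je^{iH_0s}Y\|\le\eta_1$ for $0\le j\le M/20-1$. Expanding $(U_0-1)^r$ gives $\|R_n\|\le2^n\eta_1$ for $n\le M/20$.

For these $n$, the geometric mean of the two bounds is $\sqrt{2\eta_1}$. The remaining terms sum to at most $4\cdot2^{-M/20}$. The total is negligible. ■

**Proof of Proposition 6** For a history $\mathbf m=(m_1,\dots,m_r)$ with $1\le r\le\ell$, define the contractions

$$V_{\mathbf m}=S\,U^{m_r}N\cdots NU^{m_1}J,\qquad V'_{\mathbf m}=S\sigma^{1/2}U^{m_r}N'\cdots N'U^{m_1}J' .$$

For each index $j=(a,g,\mathbf m,k,k')$, set

$$\pi_j=\frac{\mu(a)}{(2\ell+1)ZM^r},\qquad X_j=\langle k|V_{\mathbf m}|k'\rangle,\qquad X'_j=\langle k|V'_{\mathbf m}|k'\rangle .$$

The total weight $\sum_j\pi_j$ is at most $4\ell M^2$. The map $\xi\mapsto\sum_j\pi_jX_j\xi X_j^\dagger$ is the part of $\Phi$ that ends with "stop". By Lemma 5, the rest has trace at most $(2/3)^\ell$ on every state.

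We first show that

$$\sum_j\pi_jX'_jX_j'^\dagger\le1 .\tag{11}$$

Fix $a$ and $g$. Let $\mathcal U(X)=M^{-1}\sum_{m=1}^MU^mXU^{-m}$ and $\mathcal N(X)=N'XN'^\dagger$. Since $\mathcal U(1)=1$, we have $J'^2=1-\mathcal N\mathcal U(1)$. The following sum therefore telescopes:

$$\sum_{r=1}^\ell\mathcal U(\mathcal N\mathcal U)^{r-1}(J'^2)=1-\mathcal U(\mathcal N\mathcal U)^\ell(1)\le1 .$$

Hence $\sum_{\mathbf m}M^{-r}V'_{\mathbf m}V_{\mathbf m}'^\dagger\le1\otimes S\sigma S$. Taking the partial trace over the probe and using $\operatorname{Tr}(S\sigma S)=Z$ gives (11).

Next, replace $S$, $N$ and $J$ in $V_{\mathbf m}$ by $SD^\dagger$, $1-DQD^\dagger$ and $DJ$. Call the result $V^\circ_{\mathbf m}$. By Lemmas 10 and 11, $V^\circ_{\mathbf m}\approx V_{\mathbf m}$. The same lemmas and (10) give

$$\begin{aligned}e^{H/2}(SD^\dagger)e^{-G/2}&=S\sigma^{1/2}D(i/2)^\dagger\approx S\sigma^{1/2},\\ e^{G/2}(1-DQD^\dagger)e^{-G/2}&=1-D(-i/2)\,Q'D(i/2)^\dagger\approx N',\\ e^{G/2}(DJ)e^{-H/2}&=D(-i/2)J'\approx J'.\end{aligned}$$

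Since $G$ commutes with $U$, these relations yield $e^{H/2}V^\circ_{\mathbf m}e^{-H/2}\approx V'_{\mathbf m}$. Thus the operators $Y_j=\langle k|V^\circ_{\mathbf m}|k'\rangle$ satisfy

$$Y_j\approx X_j,\qquad\tilde Y_j\approx X'_j .\tag{12}$$

Define $\Psi\xi=\sum_j\pi_jY_j\xi Y_j^\dagger$. Point 1 follows from (12). Together with (11), it also gives

$$\sum_j\pi_jY_j^\dagger Y_j\le1+\mathrm{negl},\qquad\sum_j\pi_j\tilde Y_j\tilde Y_j^\dagger\le1+\mathrm{negl}.\tag{13}$$

The second sum equals $\rho^{-1/2}(\Psi\rho)\rho^{-1/2}$, which proves point 2. Finally, $(1+\eta)\rho-\Psi\rho$ is positive and has trace at most $2\eta$. So $\|\Psi\rho-\rho\|_1\le3\eta$, and $\|\Phi\rho-\rho\|_1\le4\eta$. ■

## C Proofs of the results of Section 4

For a jump operator $A$, define the narrow filter

$$A[\omega]=\sum_\nu e^{-T(\nu-\omega)^2/4}A_\nu=\frac1{\sqrt{\pi T}}\int e^{-s^2/T}e^{-i\omega s}A(s)\,ds .$$

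It satisfies

$$A[\omega]^\dagger=A[-\omega],\qquad\widetilde{A[\omega]}=e^{\omega/2+1/(4T)}A[\omega+1/T],\qquad\|A[\omega]\|\le e^{-T(|\omega|-2\Lambda)_+^2/4}.\tag{14}$$

The second relation follows by completing the square. For the third, shift the contour by $T(|\omega|-2\Lambda)_+/2$ in the direction in which $e^{-i\omega s}$ decays, and use $\|A(s)\|\le e^{2\Lambda|\operatorname{Im}s|}$.

Let $\mathcal I=[-2\Lambda-1,0]$. We first reduce the benchmark to narrow filters with frequencies in $\mathcal I$.

**Lemma 12** *For Hermitian $x$ with $\|x\|_2=1$,*

$$\mathcal E(x)\le CT\,\mathbb E_a\int_{\mathcal I}q_x(A_a[\omega])\,d\omega+\mathrm{negl}.$$

**Proof** If $\zeta$ is the centered Gaussian density of variance $2-2/T$, then

$$L_a(\omega)=(2\pi)^{-1/4}\sqrt T\int\zeta(\omega-\omega')A_a[\omega']\,d\omega' .$$

Also $(\gamma*\zeta)(\omega)\le e\min\{1,e^{-\omega}\}$. Lemma 3 and the convexity of $q_x$ therefore give

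$$\mathcal E(x)\le CT\,\mathbb E_a\int\min\{1,e^{-\omega}\}\,q_x(A_a[\omega])\,d\omega .$$

Taking adjoints in Definition 3 shows that $q_x(X)=q_x((\tilde X)^\dagger)$. By (14),

$$q_x(A[\omega])=e^{\omega+1/(2T)}q_x(A[-\omega-1/T]).$$

So the integral over $\omega>0$ is at most twice the integral over $\omega<0$. The part with $\omega<-2\Lambda-1$ is negligible by (5) and (14). ■

Next we find these filters inside a collision. Define the probe vectors

$$\psi_E=\sqrt{2\pi/T}\,(T/\pi)^{1/4}\sum_ke^{-T(E_k-E)^2/2}e^{iE_kT/2}|k\rangle .$$

**Lemma 13** *We have $\int_{\mathbb R}|\psi_E\rangle\langle\psi_E|\,dE\le1$ and*

$$\sigma^{1/2}\psi_E=e^{-E/2+1/(8T)}\,\psi_{E-1/(2T)}.\tag{15}$$

*If $E,E'\in[5/2,\,9\Lambda-5/2]$ and $0.9M\le m\le M$, then $\|\psi_E\|\approx1$, the function $\psi_E$ is negligible outside the arc $|\tau-T/2|\le T/20$, and*

$$\langle\psi_{E'}|I_{m,1}|\psi_E\rangle\approx-i\,A[E-E'](T/2).\tag{16}$$

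**Proof** The matrix entries of the integral have modulus $(2\pi/T)e^{-T(E_k-E_{k'})^2/4}$. Each absolute row sum is at most $2\pi/T+2\sqrt{\pi/T}\le1$, which proves the first claim. Completing the square gives (15).

For $E$ in the stated range, $p(K)\psi_E\approx\psi_E$, and the sum defining $\psi_E$ can be extended to all integers with negligible error. Poisson summation gives $\|\psi_E\|\approx1$ and, for $0\le s\le T$,

$$\langle b|e^{-iKs}|\psi_E\rangle\approx\psi_E(-s)\approx(\pi T)^{-1/4}e^{-iE(s-T/2)}e^{-(s-T/2)^2/(2T)}.$$

This proves the claim about the arc. Put $s_j=j\delta-T/2$. By (9),

$$\langle\psi_{E'}|I_{m,1}|\psi_E\rangle\approx-\frac{i\delta}{\sqrt{\pi T}}\sum_{j=1}^me^{-s_j^2/T}e^{-i(E-E')s_j}A(s_j+T/2).$$

Since $s_m\ge0.4T$, the sum can be extended to all $j\in\mathbb Z$. Poisson summation turns the right side into that of (16), plus terms that equal $A[E-E'+2\pi r/\delta](T/2)$, for nonzero integers $r$, up to phases. As $2\pi/\delta=200\pi\Lambda$, their sum is negligible by (14). ■

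**Proof of Proposition 7** Take the map $\Psi$ constructed in Appendix B. Assume $\|x\|_2=1$, and put $y=\hat\Psi x$ and $\Delta=\Delta_{x,y}$. By (13) and Lemma 2, $\|y\|_2\le2$. That lemma, with (5) and (12), gives

$$\mathsf D:=\sum_j\pi_j\,\Delta(X_j,X'_j)^2\le1-\|y\|_2^2+\mathrm{negl}.\tag{17}$$

We bound the Dirichlet form by $\mathsf D$ in three steps.

*Step 1: one passage of the probe.* Keep only the histories with one round, of length $m\in[0.9M,M]$. There are at least $M/10$ such lengths. Below, $\mathbb E_m$ is the uniform average over them, and $\mathbb E_g$ is the average over the grid of couplings.

For $\omega\in\mathcal I$, set $\psi=\psi_{3+1/(2T)}$ and $\phi_\omega=e^{-iKm\delta}\psi_{3-\omega}$. Both are negligible outside the arc $|\tau-T/2|\le T/6$. By (8),

$$\|(1-J')\psi\|\le\|(1-J'^2)\psi\|\le\|N'^\dagger\psi\|\approx0,\qquad\|(1-S)\phi_\omega\|\le\|N\phi_\omega\|\approx0 .$$

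Hence the pair $\big(\langle\phi_\omega|V_{(m)}|\psi\rangle,\langle\phi_\omega|V'_{(m)}|\psi\rangle\big)$ differs negligibly from

$$P_g(\omega)=\big(\langle\phi_\omega|U_g^m\sigma^{1/2}|\psi\rangle,\ \langle\phi_\omega|\sigma^{1/2}U_g^m|\psi\rangle\big).$$

Recall that $\Delta^2$ is a positive semidefinite Hermitian form. Apply the Cauchy–Schwarz inequality in $\psi$, and then $\int_{\mathcal I}|\phi_\omega\rangle\langle\phi_\omega|\,d\omega\le1$. This gives

$$\int_{\mathcal I}\Delta(P_g(\omega))^2d\omega\le C\sum_{k,k'}\Delta\big(\langle k|V_{(m)}|k'\rangle,\langle k|V'_{(m)}|k'\rangle\big)^2+\mathrm{negl}.$$

By Cauchy–Schwarz in both vectors, the same bound holds for $\Delta(P_g(0))^2$. Now average, using $Z\le T$ and the fact that $g=0$ has probability $1/(2\ell+1)$:

$$\mathbb E_{a,g,m}\int_{\mathcal I}\Delta(P_g(\omega))^2d\omega\le CT\,\mathsf D+\mathrm{negl},\qquad\mathbb E_{a,m}\,\Delta(P_0(0))^2\le CT^2\,\mathsf D+\mathrm{negl}.\tag{18}$$

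*Step 2: extracting the first order.* Lagrange interpolation shows that every polynomial $f$ of degree at most $2\ell$ satisfies

$$f'(0)=\frac1h\sum_{0<|j|\le\ell}u_jf(jh),\qquad u_j=\frac{(-1)^{j+1}(\ell!)^2}{j\,(\ell-j)!\,(\ell+j)!}.$$

Here $|u_j|\le1/|j|$. By Lemma 5, on the grid $P_g(\omega)$ differs from its Taylor polynomial of degree $2\ell$ in $g$ by at most $C\cdot100^{-2\ell}$. So the formula gives $\dot P(\omega)=\partial_gP_g(\omega)|_{g=0}$ with negligible error. Since $h^{-2}(2\ell+1)\sum_ju_j^2\le CT^5$, Cauchy–Schwarz and (18) yield

$$\mathbb E_{a,m}\int_{\mathcal I}\Delta(\dot P(\omega))^2d\omega\le CT^6\,\mathsf D+\mathrm{negl}.\tag{19}$$

*Step 3: identifying the two terms.* Let $\alpha=e^{-3/2-1/(8T)}$. By (15),

$$\sigma^{1/2}\psi=\alpha\psi_3,\qquad\sigma^{1/2}\psi_{3-\omega}=\alpha\,e^{\omega/2+1/(4T)}\psi_{3-\omega-1/(2T)} .$$

Together with (14) and (16), this gives

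$$P_0(0)\approx\alpha\,(W^m,W^m),\qquad\dot P(\omega)\approx-i\alpha\big(W^mA[\omega](T/2),\ W^m\widetilde{A[\omega]}(T/2)\big).$$

Put $x_*=x(-T/2)$ and $y_m=y(m\delta-T/2)$. By unitary invariance of the Hilbert–Schmidt norm, for all $X$ and $X'$,

$$\Delta_{x,y}\big(W^mX(T/2),W^mX'(T/2)\big)=\Delta_{x_*,y_m}(X,X').$$

Therefore (18) and (19) imply

$$\mathbb E_m\|x_*-y_m\|_2^2\le CT^2\mathsf D+\mathrm{negl},\qquad\mathbb E_{a,m}\int_{\mathcal I}\Delta_{x_*,y_m}\big(A_a[\omega],\widetilde{A_a[\omega]}\big)^2d\omega\le CT^6\mathsf D+\mathrm{negl}.$$

The triangle inequality gives

$$q_{x_*}(X)^{1/2}\le\Delta_{x_*,y_m}(X,\tilde X)+\|\tilde X\|\,\|x_*-y_m\|_2 ,$$

and (14) gives $\int_{\mathcal I}\|\widetilde{A[\omega]}\|^2d\omega\le2$. Thus

$$\mathbb E_a\int_{\mathcal I}q_{x_*}(A_a[\omega])\,d\omega\le CT^6\mathsf D+\mathrm{negl}.$$

By Lemma 12, $\mathcal E(x_*)\le CT^7\mathsf D+\mathrm{negl}$. With (17), this proves (6). ■

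## D Proofs of the results of Section 5

**Proof of Theorem 8** Rescale so that $\beta=1$. Take $M=\lceil C_1\Theta/\delta\rceil$ for a large universal constant $C_1$. Then $C_1\Theta\le T\le2C_1\Theta$ and $\ln M\le\ln(2C_1)+3\Theta$, so $M$ is admissible. Put

$$\kappa=\frac{c_1}{2T^7t},\qquad R=\lceil T/\kappa\rceil .$$

Since $t/\varepsilon\le e^\Theta$, a large enough $C_1$ also ensures

$$4\sqrt\eta\le\kappa\varepsilon/16,\qquad3R\eta\le\varepsilon/2 .\tag{20}$$

The algorithm applies $\Phi^R$. It makes at most $R\ell M=O(t\,\Theta^{10}/\delta)$ queries, which proves point 2.

*Accuracy.* Let $\xi_0$ be the initial state. Define the states $\xi_{j+1}=\Psi\xi_j/\operatorname{Tr}\Psi\xi_j$. By Proposition 6, $\|\Phi\xi_j-\xi_{j+1}\|_1\le2\eta$. Since $\Phi$ does not increase trace distance,

$$\|\Phi^R\xi_0-\xi_R\|_1\le2R\eta\le\varepsilon/3 .$$

We show that $\chi_R\le\varepsilon/2$, where $\chi_j=\chi(\xi_j)$.

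By (6), $\|\hat\Psi\rho^{1/2}\|_2^2\le1+\eta$. Also $\operatorname{Tr}(\rho^{1/2}\,\hat\Psi\rho^{1/2})=\operatorname{Tr}\Psi\rho\ge1-\eta$. Hence $\|\hat\Psi\rho^{1/2}-\rho^{1/2}\|_2\le\sqrt{3\eta}$. Project the identity

$$\hat\Psi(\rho^{1/2}+x_{\xi_j})=(\operatorname{Tr}\Psi\xi_j)\,(\rho^{1/2}+x_{\xi_{j+1}})$$

onto the orthogonal complement of $\rho^{1/2}$. This gives

$$\chi_{j+1}\le\frac{\|\hat\Psi x_{\xi_j}\|_2+\sqrt{3\eta}}{1-\eta}.$$

Now apply (6), and apply Lemma 1 to the state $\xi_j(-T/2)$. Using (20), we obtain

$$\chi_{j+1}\le f(\chi_j)+4\sqrt\eta,\qquad f(u)=u\exp\!\big(-\tfrac\kappa2(1+\ln_+u)\big).$$

The function $f$ is increasing, and $f(u)\ge\varepsilon/4$ for $u\ge\varepsilon/2$. For such $u$, (20) gives

$$f(u)+4\sqrt\eta\le e^{\kappa/4}f(u)\le u\exp\!\big(-\tfrac\kappa4(1+\ln_+u)\big).$$

Three consequences follow.

- While $\chi_j\ge1$, the quantity $1+\ln\chi_j$ shrinks by a factor $1-\kappa/4$ at each step.
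- While $\varepsilon/2\le\chi_j\le1$, the quantity $\chi_j$ shrinks by a factor $e^{-\kappa/4}$.
- Once $\chi_j\le\varepsilon/2$, this inequality persists.

Since $\ln\chi_0\le\Lambda+\frac12\ln d$, the number of steps required is at most

$$2+\frac4\kappa\Big(\ln\big(1+\Lambda+\tfrac12\ln d\big)+\ln\frac2\varepsilon\Big)=O(\Theta/\kappa).$$

This is at most $R$ when $C_1$ is large. Thus $\|\Phi^R\xi_0-\rho\|_1\le5\varepsilon/6$.

*Gates.* Encode the probe levels in binary, on $O(T)$ qubits. Each probe operation can be implemented with negligible error by $\operatorname{poly}(T)$ gates, as follows.

- The unitary $e^{-i\delta K}$ is a product of one-qubit phases.
- Up to negligible error, the amplitudes of $b$ are constant on an interval of levels, with $O(T)$ further levels at its ends. So $b/\|b\|$ can be prepared by $\operatorname{poly}(T)$ gates. The coupling gate is the rotation $e^{-i\delta g\|b\|^2A}$, controlled on the probe being in this state.
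- Since $0\le F\le\sigma$ and $Z\ge1/4$, the state $F/Z$ has negligible weight outside the $O(T^2)$ levels with $E_k\le T$. Generic state preparation on these levels suffices.
- By (8), the $j$th Fourier coefficient of $\vartheta$ is at most $e^{-\pi|j|/T}$ in modulus. Let $M'$ be the least power of two above $M+2T^2$. Up to negligible error, $N$ is then the block, on the probe levels, of the $M'\times M'$ circulant with eigenvalues $\vartheta(jT/M')\in[0,1]$. Apply the quantum Fourier transform, set a flag with this amplitude, and transform back. Declare "continue" if the flag is set and the level belongs to the probe. Otherwise the probe is discarded, so only the effect $1-N^2$ of the outcome "stop" matters.

There are $O(R\ell M)$ operations. For large $C_1$, their errors sum to at most $\varepsilon/6$. This proves points 1 and 3. ■

**Proof of Corollary 9** Take $\delta$ of order $1/n$ satisfying (2). By (4), $t_{\rm mix}=O(n^2)$. Apply Theorem 8. ■

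## E References

Bergamaschi, T., and Chen, C.-F. (2025). Fast mixing of quantum spin chains at all temperatures. arXiv:2510.08533.

Bratteli, O., and Robinson, D. W. (1987). *Operator algebras and quantum statistical mechanics 1.* Springer.

Chen, C.-F., Kastoryano, M. J., Brandão, F. G. S. L., and Gilyén, A. (2023). Quantum thermal state preparation. arXiv:2303.18224.

Chen, C.-F., Kastoryano, M. J., and Gilyén, A. (2023). An efficient and exact noncommutative quantum Gibbs sampler. arXiv:2311.09207.

Chen, C.-F., and Rouzé, C. (2025). Quantum Gibbs states are locally Markovian. arXiv:2504.02208.

Chen, H., Ding, Z., and Zhang, R. (2026). Overcoming the Lamb shift in system-bath interaction models via KMS detailed balance: High-accuracy thermalization with time-bounded interactions. arXiv:2604.15616.

Cotler, J., Schuster, T., and Mohseni, M. (2023). Information-theoretic hardness of out-of-time-order correlators. *Physical Review A*, 108, 062608.

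Ding, Z., Li, B., and Zhang, R. (2026). Efficient thermalization of one-dimensional noncommuting Hamiltonians via system-bath interactions with Θ(n) ancilla qubits. arXiv:2611.03422.

Ding, Z., Zhan, Y., Preskill, J., and Lin, L. (2025). Simple and efficient end-to-end quantum thermal and ground state preparation. arXiv:2508.05703.

Goel, S., Montenegro, R., and Tetali, P. (2006). Mixing time bounds via the spectral profile. *Electronic Journal of Probability*, 11, 1-26.

Grünbaum, F. A., Velázquez, L., Werner, A. H., and Werner, R. F. (2013). Recurrence for discrete time unitary evolutions. *Communications in Mathematical Physics*, 320, 543-569.

Hahn, D., Parameswaran, S. A., and Placke, B. (2025). Provably efficient quantum thermal state preparation via local driving. arXiv:2505.22816.

Jacob, S. L., Esposito, M., Parrondo, J. M. R., and Barra, F. (2021). Thermalization induced by quantum scattering. *PRX Quantum*, 2, 020312.

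Kato, T. (1966). Wave operators and similarity for some non-selfadjoint operators. *Mathematische Annalen*, 162, 258-279.

Kozma, G. (2007). On the precision of the spectral profile. *ALEA*, 3, 321-329.

Leng, J., Jiang, J., and Lin, L. (2026). Accelerating quantum Gibbs sampling without quantum walks. arXiv:2604.22996.

Lloyd, J., and Abanin, D. A. (2025). Quantum thermal state preparation for near-term quantum processors. arXiv:2506.21318.

Ong, C., Parameswaran, S. A., Placke, B., and Hahn, D. (2026). Rigorous error bounds for dissipative thermal state preparation from weak system-bath coupling. arXiv:2605.03011.

Peres, A. (1980). Measurement of time by quantum clocks. *American Journal of Physics*, 48, 552-557.

Rouzé, C., Stilck França, D., and Alhambra, Á. M. (2024). Efficient thermalization and universal quantum computing with quantum Gibbs samplers. arXiv:2403.12691.

Slezak, S., Scandi, M., Alhambra, Á. M., Stilck França, D., and Rouzé, C. (2026). Polynomial-time thermalization and Gibbs sampling from system-bath couplings. arXiv:2601.16154.

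Tabanera-Bravo, J., Parrondo, J. M. R., Esposito, M., and Barra, F. (2023). Thermalization and dephasing in collisional reservoirs. arXiv:2302.06429.

Tang, E., and Wright, J. (2025a). Amplitude amplification and estimation require inverses. arXiv:2507.23787.

Tang, E., and Wright, J. (2025b). Are controlled unitaries helpful? arXiv:2508.00055.

Temme, K., Kastoryano, M. J., Ruskai, M. B., Wolf, M. M., and Verstraete, F. (2010). The χ²-divergence and mixing times of quantum Markov processes. *Journal of Mathematical Physics*, 51, 122201.

Temme, K., Osborne, T. J., Vollbrecht, K. G., Poulin, D., and Verstraete, F. (2011). Quantum Metropolis sampling. *Nature*, 471, 87-90.

Wang, K., and Ding, Z. (2025). Beyond Lindblad dynamics: Rigorous guarantees for thermal and ground state preservation under system bath interactions. arXiv:2512.03457.

Woods, M. P., Silva, R., and Oppenheim, J. (2019). Autonomous quantum machines and finite-sized clocks. *Annales Henri Poincaré*, 20, 125-218.
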